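\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{ques}{Question}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cl}{Claim}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}^1}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Non planar free boundary minimal disks]{A short construction of non planar free boundary minimal disks in ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Petrides: elongated ellipsoids of revolution contain embedded non planar free boundary minimal disks whose coordinates are first and second Steklov eigenfunctions, and these disks converge to a double equatorial disk. We maximize the mass of a boundary weight under lower bounds on two eigenvalues. One a priori estimate gives a smooth maximizer, and a Li--Yau inequality in ellipsoids gives embeddedness. The construction works whenever the ratio of the axes exceeds $\sqrt3$.
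\end{abstract}

\maketitle

For $0<p\leq 1$, let
$$ \E_p=\{x\in\R^3\,;\ px_0^2+x_1^2+x_2^2=1\}. $$
A free boundary minimal disk in $\E_p$ is a minimal disk that lies in the solid ellipsoid and meets $\E_p$ orthogonally along its boundary. The sections by planes of symmetry are examples, and Nitsche \cite{Nit} showed that the round sphere has no others. The following question was open for a long time.

\begin{ques}[{\cite[p.~335]{DHKW}}]
Can an ellipsoid of $\R^3$ contain an embedded free boundary minimal disk that lies in no plane?
\end{ques}

Petrides \cite{Pet23} found such disks in $\E_p$ for a family of parameters $p$ tending to $0$, by optimizing Steklov eigenvalues. Haslhofer and Ketover \cite{HK} and Schulz \cite{Sch} then obtained non planar disks for all $p\leq\frac14$, and in many triaxial ellipsoids, by min-max methods; see \cite{SSWZ} for recent results in general convex domains. The theorem of \cite{Pet23} also identifies the coordinates of its disks as first and second eigenfunctions, and gives monotonicity along the family. Our purpose is to prove this whole theorem by elementary means.

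\medskip

Let $\D$ be the unit disk, with coordinate $z=z_1+iz_2=re^{i\theta}$. A \emph{weight} is a nonzero function $\rho\geq 0$ in $L^\infty(\Sp)$. It is \emph{symmetric} if it is even in $z_1$ and in $z_2$. Its mass is $m(\rho)=\int_{\Sp}\rho\,d\theta$. We denote by $0=\sigma_0<\sigma_1(\rho)\leq\sigma_2(\rho)\leq\cdots$ the eigenvalues of
$$ \Delta u=0 \text{ in } \D,\qquad \partial_r u=\sigma\rho u \text{ on } \Sp, $$
and we set $\bar\sigma_k=m\,\sigma_k$. The disks of \cite{Pet23} come from minimizers, among symmetric weights, of
$$ F_{s,t}=\left(\bar\sigma_1^{-s}+t\,\bar\sigma_2^{-s}\right)^{\frac1s},\qquad s\neq0,\ t>0. $$
We fix the ellipsoid instead. A weight is \emph{$p$-admissible} if it is symmetric and satisfies $\sigma_1\geq p$ and $\sigma_2\geq1$. We study
$$ L(p)=\sup\{m(\rho)\,;\ \rho \text{ is $p$-admissible}\},\qquad 0<p\leq1. $$

\begin{theo}\label{main}
For every $0<p<\frac13$ there is an embedded non planar free boundary minimal disk $D_p$ in $\E_p$ with the following properties.
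\begin{itemize}
\item[(i)] Let $\xi$ be the Euclidean metric, and let $g_p=e^{2v_p}\xi$ be a metric on $D_p$ with
$$ e^{v_p}=\left(p^2x_0^2+x_1^2+x_2^2\right)^{-\frac12}\text{ on }\partial D_p. $$
Then $x_0$ is a first Steklov eigenfunction of $g_p$, and $x_1,x_2$ are second eigenfunctions. The eigenvalues are $p$ and $1$. The $g_p$-length of $\partial D_p$ is $L(p)=2\operatorname{Area}_\xi(D_p)$.
\item[(ii)] On $(0,\frac13)$, $L(p)$ is strictly decreasing and $pL(p)$ is strictly increasing. In particular, the disks $D_p$ are pairwise non isometric.
\item[(iii)] As $p\to0$, $L(p)\to4\pi$ and $D_p$ converges in the sense of varifolds to $\{0\}\times\D$ with multiplicity $2$.
\item[(iv)] For every $s\neq0$ there are $t_\star(s)>0$ and a strictly decreasing function $t\mapsto p_{s,t}\in(0,\frac13)$ on $(t_\star(s),\infty)$, tending to $0$, such that the weight defined by $g_{p_{s,t}}$ minimizes $F_{s,t}$ among symmetric weights.
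\end{itemize}
\end{theo}

With $D_{s,t}=D_{p_{s,t}}$ and $L_{s,t}=L(p_{s,t})$, this contains \cite[Theorem 0.1]{Pet23}. That statement already follows from (i)--(iii), with any strictly decreasing parameter $p_{s,t}\to0$. Part (iv) shows that our disks also solve the original variational problem. The range $p<\frac13$ gives the existence half of a conjecture in \cite{Pet25}, which predicts that $\E_p$ contains a non planar disk exactly when $p<\frac13$.

Besides linear elliptic theory and classical analysis, we use two results on Steklov eigenvalues. The first is Courant's theorem: an eigenfunction for $\sigma_k$ has at most $k+1$ nodal domains (see \cite{KKP}). The second is the Hersch--Payne--Schiffer inequality \cite{HPS}, in the strict form due to Girouard and Polterovich \cite{GP}: every weight satisfies
\begin{equation}\label{HPS}
\sigma_2(\rho)\,m(\rho)<4\pi .
\end{equation}
No result of \cite{Pet23} is used. The proof has four steps.

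\medskip

\textbf{(1) A smooth maximizer exists.} For a symmetric matrix $0<A\leq I$ on $\R^n$, write $|x|_A^2=\langle Ax,x\rangle$. The link between extremal weights and minimal surfaces, found by Fraser and Schoen \cite{FS} for balls and by Petrides \cite{Pet21} for ellipsoids, is the system
\begin{equation}\label{sys}
\Delta\Phi=0\text{ in }\D,\qquad \partial_r\Phi=\rho A\Phi\ \text{ and }\ |\Phi|_A=1\text{ on }\Sp .
\end{equation}
We first maximize under the extra constraint $\rho\leq N$, a device due to Nadirashvili and Sire \cite{NS}. (See \cite{Vin} for a recent streamlined approach to existence problems of this kind.) We then prove that the maximizers are bounded independently of $N$. So the constraint is inactive for large $N$, and there is no limit to take. This replaces the theory of Palais--Smale sequences \cite{Pet22} on which \cite{Pet23} relies.

\medskip

\textbf{(2) The disk is embedded.} This follows from \eqref{HPS} and an inequality of Li--Yau type \cite{LY}.

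\begin{theo}\label{LiYau}
Let $\Phi:\overline\D\to\R^n$ solve \eqref{sys}, with $\rho$ smooth and positive. Then every point of $\R^n$ has at most $m(\rho)/2\pi$ preimages, branch points being counted with multiplicity. In particular, $\Phi$ is an embedding if $m(\rho)<4\pi$.
\end{theo}

In the round ball this is due to Volkmann \cite{Vol}, following the area bounds of Fraser--Schoen and Brendle \cite{Bre}. His proof pairs a point with its inverse in the sphere. The new ingredient here is a substitute for that inverse point in an ellipsoid. Symmetry plays no role, so Theorem \ref{LiYau} also removes the symmetry assumption from \cite[Theorem 0.3]{Pet23}, which was left open there.

\medskip

\textbf{(3) The disk lies in $\R^3$ and is not planar.} As in \cite{Pet23,Pet25}, this comes from Courant's theorem and a comparison with the planar disks.

\medskip

\textbf{(4) The limit $p\to0$.} We need weights that almost achieve \eqref{HPS}.

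\begin{theo}\label{test}
There is $c>0$ such that for every $0<\eps\leq\frac12$ there is a smooth positive symmetric weight with
$$ m=4\pi-2\pi\eps,\qquad \sigma_1\geq\frac{c}{|\ln\eps|},\qquad \sigma_2\geq1 . $$
Consequently, $L(p)\geq4\pi-2\pi e^{-c/p}$ for small $p$.
\end{theo}

We take the test weight of \cite{Pet23}, a sum of two Poisson kernels, and subtract a constant. The result has an explicit eigenfunction, so no asymptotic analysis is needed.

\section{Properties of eigenfunctions and of free boundary disks}

Integrals over $\Sp$ are taken with respect to $d\theta$. An eigenfunction $u$ is \emph{normalized} if $\int_{\Sp}u^2\rho=1$.

\subsection{Weighted Steklov eigenvalues}\label{prelim}

We recall some standard facts. On $\Sp$, an eigenfunction satisfies $\partial_\theta u=-\mathcal H(\partial_ru)$, where $\mathcal H$ is the conjugate function operator. Its kernel is $\frac1{2\pi}\cot\frac{\theta-\theta'}2$, and it is bounded on $L^q$ for $1<q<\infty$. Since $\partial_ru=\sigma\rho u$ is in every such $L^q$, the function $u$ belongs to $W^{1,q}(\Sp)$ and to $W^{1,q}(\D)$ for all finite $q$. It is smooth up to any open arc on which $\rho$ is smooth.

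Suppose that weights $\rho_j$ converge weakly-$\star$ in $L^\infty$ to a weight $\rho$. The trace $H^1(\D)\to L^2(\Sp)$ is compact, so the forms $\int_{\Sp}u^2\rho_j$ converge uniformly on bounded subsets of $H^1(\D)$. Hence $\sigma_k(\rho_j)\to\sigma_k(\rho)$, and normalized $k$-th eigenfunctions converge in $L^2(\Sp)$, along a subsequence, to a normalized $k$-th eigenfunction of $\rho$.

\begin{cl}\label{var}
Let $\rho$ and $\rho_j=\rho+\eps_j\tau$ be weights, with $0\neq\eps_j\to0$. There is a normalized eigenfunction $u$ for $\sigma_k(\rho)$ such that, along a subsequence,
$$ \frac{\sigma_k(\rho_j)-\sigma_k(\rho)}{\eps_j}\to-\sigma_k(\rho)\int_{\Sp}u^2\tau . $$
\end{cl}

\begin{proof}
Take normalized eigenfunctions $u_j\to u$ as above. Green's formula gives $\sigma_k(\rho_j)\int_{\Sp}u_ju\rho_j=\sigma_k(\rho)\int_{\Sp}u_ju\rho$. Substitute $\rho_j=\rho+\eps_j\tau$ and let $j\to\infty$.
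\end{proof}

If $\rho$ is symmetric, each eigenspace has a basis of \emph{pure} functions, that is, functions which are even or odd in each of $z_1,z_2$.

\begin{cl}\label{nodal}
Let $\rho$ be smooth, positive and symmetric.
\begin{itemize}
\item[(a)] A first or second eigenfunction that is odd in $z_i$ does not vanish on $\Sp\cap\{z_i>0\}$. So two such functions are never orthogonal in $L^2(\rho\,d\theta)$.
\item[(b)] A pure first eigenfunction is odd in $z_1$ or in $z_2$.
\item[(c)] The multiplicity of $\sigma_2$ is at most $2$.
\end{itemize}
\end{cl}

\begin{proof}
(a) The number of nodal domains is even and at most $3$. Thus the function has a strict sign in the half disk. At a zero on the open half circle, its normal derivative would vanish, against Hopf's lemma.

(b) Let $u$ be a first or second eigenfunction that is even in both variables, so that $\nabla u(0)=0$. If $u(0)=0$, then at least four sectors of alternating signs meet at $0$. By the maximum principle they lie in distinct nodal domains, which is impossible. So $u(0)\neq0$, say $u(0)>0$. If the nonempty set $\{u<0\}$ were connected, it would contain a path from some $z$ to $-z$. This path and its opposite form a loop with odd winding number around $0$, and the maximum principle would give $u(0)<0$. Hence $u$ has three nodal domains, and it is not a first eigenfunction.

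(c) We have just seen that the second eigenspace contains, up to scaling, at most one function even in both variables. By (a), it contains at most one function odd in $z_1$ and at most one odd in $z_2$. If its dimension exceeds $2$, all three types occur, and $\sigma_1<\sigma_2$ by (b). A pure first eigenfunction is then orthogonal to this eigenspace, which contradicts (a) and (b).
\end{proof}

\subsection{Solutions of \eqref{sys} are minimal disks}\label{minimal}

Let $\Phi$ solve \eqref{sys} with $\rho$ smooth and positive. On $\Sp$ we have $2\langle\partial_r\Phi,\partial_\theta\Phi\rangle=\rho\,\partial_\theta|\Phi|_A^2=0$. So the holomorphic function $z^2\,\partial_z\Phi\cdot\partial_z\Phi$ is real on $\Sp$. It vanishes at $0$, hence identically, and $\Phi$ is weakly conformal. In particular,
\begin{equation}\label{speed}
0<|\partial_\theta\Phi|=|\partial_r\Phi|=\rho|A\Phi|\leq\rho\ \text{ on }\Sp,\qquad 2\operatorname{Area}(\Phi)=\int_\D|\nabla\Phi|^2=m(\rho).
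\end{equation}
The function $|\Phi|_A^2$ is subharmonic and not constant, so $|\Phi|_A<1$ in $\D$. The vector $Ax$ is normal to the ellipsoid $\E_A=\{|x|_A=1\}$ at $x$. Thus $\Phi$ is a possibly branched free boundary minimal disk in $\E_A$. By \eqref{speed}, $\rho\,d\theta$ is the Euclidean length element of its boundary divided by $|Ax|$.

\subsection{The planar ellipses}\label{ellipse}

Consider the domain $\{px_0^2+x_1^2\leq1\}$, with $p<1$ and boundary weight $(p^2x_0^2+x_1^2)^{-\frac12}$. Its spectrum was found in \cite{Pet25}; we repeat the computation. Let $\tanh R=\sqrt p$ and $x_0+ix_1=\cosh(\beta+i\alpha)/\sinh R$. The boundary is $\{\beta=R\}$, its weighted length element is $d\alpha/\sqrt p$, and the Steklov condition reads $\sqrt p\,\partial_\beta u=\sigma u$. The real and imaginary parts of $\cosh(k(\beta+i\alpha))$ are harmonic polynomials in $(x_0,x_1)$. They form a complete system of eigenfunctions, with nonzero eigenvalues $\sqrt p\,k\tanh(kR)$ and $\sqrt p\,k\coth(kR)$ for $k\geq1$. Both sequences increase with $k$, so
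\begin{equation}\label{ell}
m=\frac{2\pi}{\sqrt p},\qquad\sigma_1=p,\qquad\sigma_2=\min\Big\{1,\frac{4p}{1+p}\Big\}.
\end{equation}
The Riemann map with $0\mapsto0$ and positive derivative at $0$ pulls this weight back to a symmetric weight on $\Sp$. Using the ellipse of parameter $\frac13$, we obtain
\begin{equation}\label{lower}
L(p)\geq2\pi\sqrt3\quad\text{for all }p\leq\tfrac13 .
\end{equation}

\subsection{Disks of small area are embedded}

For $x\in\E_A$ and $y\neq x$, set
$$ K(x,y)=\frac{\langle x-y,Ax\rangle}{|x-y|^2}. $$
If $y\in\E_A$, the numerator is $\frac12|x-y|_A^2$, so $0\leq K(x,y)\leq\frac12$. Also $K(x,0)\leq1$. The next claim deals with the other points inside $\E_A$.

\begin{cl}\label{image}
If $0<|y|_A<1$, there is $y^*\notin\E_A$ such that $K(x,y)+K(x,y^*)\leq1$ for all $x\in\E_A$.
\end{cl}

\begin{proof}
For $\kappa\in[0,1]$, define
$$ c=\Big(I-\frac{1-\kappa}2A\Big)^{-1}y,\qquad b=\frac{1-\kappa}2Ac,\qquad\delta=1-|c|_A^2 . $$
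The function $\kappa\delta-|b|^2$ is negative at $\kappa=0$ and positive at $\kappa=1$. Choose a zero $\kappa\in(0,1)$; then $\delta>0$. We have $y=c-b$, and we set $y^*=c+b/\kappa$. (For $A=I$, this is $y/|y|^2$.)

Let $x\in\E_A$, and put
$$ u=x-c,\qquad S=|u|^2-|u|_A^2\geq0,\qquad T=\frac{1+\kappa}2\left(|u|_A^2+\delta\right)>0 . $$
The equation $|x|_A=1$ says that $2\langle u,Ac\rangle=\delta-|u|_A^2$. Together with $|b|^2=\kappa\delta$, this gives
\begin{gather*}
|x-y|^2=|u+b|^2=T+S,\qquad \kappa|x-y^*|^2=\kappa|u-b/\kappa|^2=T+\kappa S,\\
\langle x-y,Ax\rangle+\kappa\langle x-y^*,Ax\rangle=(1+\kappa)\langle u,Ax\rangle=T .
\end{gather*}
In particular $y^*\neq x$. Since $\langle x-y,Ax\rangle\geq1-|y|_A>0$, we conclude that
$$ K(x,y)+K(x,y^*)=\frac{\langle x-y,Ax\rangle}{T+S}+\frac{\kappa\langle x-y^*,Ax\rangle}{T+\kappa S}\leq\frac{T}{T+\kappa S}\leq1. \qedhere $$
\end{proof}

\begin{proof}[Proof of Theorem \ref{LiYau}]
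Fix $y\in\R^n$ and let $X=\Phi-y$. Suppose that $X$ vanishes to order $k$ at $z_0$; if $z_0\in\Sp$, then $k=1$ by \eqref{speed}. By conformality, the leading Taylor term of $X$ has norm $a|z-z_0|^k$ with $a>0$. So $z_0$ is an isolated zero, and the outward derivative of $\ln|X|$ on $\{|z-z_0|=\eps\}$ is $k/\eps+O(1)$. Let $n(y)$ be the sum of the orders of the zeros of $X$.

The derivatives $\partial_1X$ and $\partial_2X$ are orthogonal and have equal length. Therefore, away from the zeros,
$$ \Delta\ln|X|=\frac{|\nabla X|^2}{|X|^2}-2\,\frac{\langle X,\partial_1X\rangle^2+\langle X,\partial_2X\rangle^2}{|X|^4}\geq0 . $$
On $\Sp$ we have $\partial_r\ln|X|=K(\Phi,y)\rho$. Remove disks of radius $\eps$ around the zeros, apply the divergence theorem, and let $\eps\to0$. The zeros lie on $\Sp$ if $y\in\E_A$, and in $\D$ otherwise. Hence
$$ J(y):=\int_{\Sp}K(\Phi,y)\rho\ \geq\ \begin{cases}\pi n(y)&\text{if }y\in\E_A,\\ 2\pi n(y)&\text{if }y\notin\E_A.\end{cases} $$
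If $y\in\E_A$, then $J(y)\leq\frac12m(\rho)$. If $y=0$, then $J(y)\leq m(\rho)$. If $0<|y|_A<1$, then $J(y)\leq J(y)+J(y^*)\leq m(\rho)$ by Claim \ref{image}. No other point has a preimage. Thus $2\pi n(y)\leq m(\rho)$ for every $y$. When $m(\rho)<4\pi$, the map $\Phi$ is injective and has no branch point.
\end{proof}

\section{Optimization of the mass}

In Sections \ref{EL} and \ref{apriori} we fix $0<p<1$. For $N\geq1$, let $X_N$ be the set of symmetric functions $\tau\in L^\infty(\Sp)$ with $0\leq\tau\leq N$. The constant $1$ is $p$-admissible, and admissible weights have mass less than $4\pi$ by \eqref{HPS}. By weak-$\star$ compactness and Section \ref{prelim}, the mass has a maximizer among the $p$-admissible weights in $X_N$. We call it an \emph{$N$-maximizer}.

\subsection{Description of the $N$-maximizers}\label{EL}

The following is a version of the separation argument of Nadirashvili \cite{Nad}.

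\begin{prop}\label{multiplier}
Let $\rho$ be an $N$-maximizer. There are a diagonal matrix $A$ with diagonal entries in $\{p,1\}$ and a harmonic map $\Phi:\D\to\R^n$, with $\partial_r\Phi=\rho A\Phi$ on $\Sp$, such that $w=|\Phi|_A^2$ satisfies
$$ w\leq1\text{ in }\overline\D,\qquad\rho=N\text{ a.e. on }\Sp\cap\{w<1\}. $$
\end{prop}

\begin{proof}
Let $\mathcal C$ be the convex hull of the constant $-1$ and of the squares of the normalized eigenfunctions with eigenvalue $p$ or $1$. It is a compact subset of a finite dimensional space.

For each $\tau\in X_N$ there is $f\in\mathcal C$ with $\int_{\Sp}f(\tau-\rho)\geq0$. Indeed, if $m(\tau)\leq m(\rho)$, take $f=-1$. Otherwise, the weights $\rho+\eps(\tau-\rho)\in X_N$ with $0<\eps<1$ have larger mass than $\rho$, so they are not admissible. Along a sequence $\eps\to0$, they all violate the same constraint, $\sigma_1\geq p$ or $\sigma_2\geq1$. By continuity, this constraint is an equality for $\rho$. Claim \ref{var} then provides a suitable $f=u^2$.

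By the minimax theorem, a single $f\in\mathcal C$ works for all $\tau\in X_N$. Averaging over the reflections, we may take $f$ symmetric. As $\rho$ minimizes $\int_{\Sp}f\tau$ over $X_N$, we have $\rho=0$ a.e.\ on $\{f>0\}$ and $\rho=N$ a.e.\ on $\{f<0\}$. In particular $\int_{\Sp}f\rho\leq0$, so the constant $-1$ has a coefficient $\lambda>0$ in $f$. We can therefore write $f/\lambda=|\Phi|_A^2-1=w-1$, with $\Phi$ and $A$ as in the statement.

Suppose that $\max w>1$. The subharmonic function $w$ is not constant, since $\rho\neq0$. It reaches its maximum at a point of $\Sp$ near which $\rho=0$. There $\Phi$ is smooth and $\partial_rw=0$, which contradicts Hopf's lemma.
\end{proof}

\begin{cl}\label{smooth}
If $w=1$ on $\Sp$, then $\rho$ and $\Phi$ are smooth and $\rho>0$.
\end{cl}

\begin{proof}
The function $w$ solves the Dirichlet problem $\Delta w=2|\nabla\Phi|_A^2$ with boundary value $1$, and
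$$ \rho=\frac{\partial_rw}{2|A\Phi|^2}\quad\text{a.e. on }\Sp,\qquad\text{where }|A\Phi|^2\geq p . $$
Since $\nabla\Phi\in L^q(\D)$ for all finite $q$, we get $w\in C^{1,\alpha}(\overline\D)$ and $\rho\in C^{0,\alpha}$. If $\rho\in C^{k,\alpha}$, Schauder estimates give $\Phi\in C^{k+1,\alpha}$, then $w\in C^{k+2,\alpha}$, and then $\rho\in C^{k+1,\alpha}$. Finally, $\partial_rw>0$ by Hopf's lemma.
\end{proof}

\subsection{The constraint $\rho\leq N$ is inactive}\label{apriori}

Two familiar ideas enter the next proof: a spectral gap prevents the concentration of mass (see \cite{Kok}), and the multiplier of a half-harmonic map is a quadratic integral of difference quotients (see \cite{MS}).

\begin{prop}\label{bound}
There is $M_0\geq1$, depending only on $p$, such that for every $N$, every $N$-maximizer satisfies $\|\rho\|_\infty\leq M_0$.
\end{prop}

\begin{proof}
Let $M=\|\rho\|_\infty$, and take $\Phi,A,w$ from Proposition \ref{multiplier}. If $w\not\equiv1$ on $\Sp$, let $z_0$ be a minimum point of $w$ on $\Sp$; then $\rho=N=M$ near $z_0$. If $w\equiv1$ on $\Sp$, then $\rho$ is smooth, and we let $z_0$ be a maximum point of $\rho$. In both cases:
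\begin{itemize}
\item $z_0$ minimizes $w$ on $\Sp$;
\item $\Phi$ is smooth near $z_0$, and $\partial_r\Phi(z_0)=MA\Phi(z_0)$;
\item $w=1$ a.e.\ on $\{\rho<M\}$.
\end{itemize}
Let $I_\delta$ be the arc of length $2\delta$ centered at $z_0$, where $0<\delta<\frac14$ will be chosen at the end. The letter $C$ denotes absolute constants.

\medskip

\textbf{Step 1:} We prove that
\begin{equation}\label{local}
\int_{I_\delta}|\partial_\theta\Phi|^2\leq CQ,\qquad\text{where } Q=\frac{M}{p\,|\ln2\delta|}+\frac1\delta .
\end{equation}
Let $\chi(z)$ equal $1$ for $|z-z_0|\leq2\delta$, equal $0$ for $|z-z_0|\geq1$, and equal $\ln|z-z_0|/\ln2\delta$ in between. The function $\chi(z)-\chi(-z)$ has zero mean with respect to $\rho$. Using it as a test function for $\sigma_1\geq p$, we get
$$ \int_{I_{2\delta}}\rho\leq\frac{C}{p\,|\ln2\delta|}. $$
Now $\partial_\theta\Phi=-\mathcal H(\partial_r\Phi)$, and $|\partial_r\Phi|\leq\rho$ because $w\leq1$. Split $\partial_r\Phi$ into its parts on and off $I_{2\delta}$. The square of the $L^2$ norm of the first part is at most $M\int_{I_{2\delta}}\rho$. The second part has $L^1$ norm at most $4\pi$, so its image under $\mathcal H$ is bounded by $C/\delta$ on $I_\delta$. This gives \eqref{local}.

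\medskip

\textbf{Step 2:} We prove that $pM\,w(z_0)\leq CQ$. Consider the harmonic function $\psi=\langle A\Phi(z_0),\Phi\rangle$. For $\zeta\in\Sp$,
$$ 2\left(\psi(z_0)-\psi(\zeta)\right)=|\Phi(\zeta)-\Phi(z_0)|_A^2+w(z_0)-w(\zeta)\leq|\Phi(\zeta)-\Phi(z_0)|_A^2 . $$
Poisson's formula and the inequality $|\zeta-rz_0|^2\geq r|\zeta-z_0|^2$ give
$$ \frac{\psi(z_0)-\psi(rz_0)}{1-r}\leq\frac{1+r}{4\pi r}\int_{\Sp}\frac{|\Phi(\zeta)-\Phi(z_0)|_A^2}{|\zeta-z_0|^2}\,|d\zeta| . $$
The last integral is at most $CQ$: use Hardy's inequality and \eqref{local} on $I_\delta$, and $|\Phi|_A\leq1$ elsewhere. As $r\to1$, the left side tends to $M|A\Phi(z_0)|^2\geq pM\,w(z_0)$.

\medskip

\textbf{Conclusion:} Suppose that $M>4\pi/\delta$. Since $m(\rho)<4\pi$, we cannot have $\rho=M$ a.e.\ on $I_{4\pi/M}$. So this arc contains a point $\zeta$ with $w(\zeta)=1$. By \eqref{local} and the Cauchy--Schwarz inequality, $|\Phi(\zeta)-\Phi(z_0)|_A^2\leq CQ/M$. With Step 2, we obtain
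$$ 1=w(\zeta)\leq2w(z_0)+2|\Phi(\zeta)-\Phi(z_0)|_A^2\leq\frac{C}{p^2|\ln2\delta|}+\frac{C}{p\,\delta M}. $$
Choose $\delta=\delta(p)$ so that the first term on the right is at most $\frac12$. Then $M\leq\max\{4\pi/\delta,\ 2C/(p\delta)\}$.
\end{proof}

\begin{prop}\label{exist}
The supremum $L(p)$ is attained. Every maximizer $\rho$ is smooth and positive, and \eqref{sys} has a solution for $\rho$ in which $A$ is diagonal with diagonal entries in $\{p,1\}$.
\end{prop}

\begin{proof}
By Proposition \ref{bound}, the mass of an $N$-maximizer does not depend on $N\geq M_0$. Every symmetric weight lies in some $X_N$, so this mass is $L(p)$. A maximizer $\rho$ for $L(p)$ is an $N$-maximizer for any $N>\|\rho\|_\infty$. For such $N$, the open subset $\{w<1\}$ of $\Sp$ in Proposition \ref{multiplier} has measure zero, hence is empty. Claim \ref{smooth} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

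\subsubsection{The disk $D_p$}

Let $p<\frac13$, and let $\rho$ be any maximizer for $L(p)$. The eigenvalue $p$ has multiplicity at most $1$, because $\sigma_2\geq1$. The eigenvalue $1$ has multiplicity at most $2$, by Claim \ref{nodal}(c). After rotating the coordinates within each eigenspace of $A$, and adding or deleting zero coordinates, Proposition \ref{exist} gives a solution $\Phi=(\phi_0,\phi_1,\phi_2)$ of \eqref{sys} with $A=\operatorname{diag}(p,1,1)$. We have $m(\rho)<4\pi$, so $\Phi$ is an embedding by Theorem \ref{LiYau}.

Suppose that its image lies in a plane $\Pi$. This plane contains $0$, since $\int_{\Sp}\Phi\rho=0$. The embedding $\Phi$ maps $\Sp$ onto the ellipse $\Pi\cap\E_p$, and $\D$ conformally onto its interior. Moreover $A\Phi=\partial_r\Phi/\rho\in\Pi$ on $\Sp$, so $\Pi$ is invariant under $A$. There are two cases. If $\Pi=\{x_0=0\}$, then $L(p)=2\pi$ by \eqref{speed}, against \eqref{lower}. If $\Pi$ contains the $x_0$-axis, then $\rho$ is a conformal pullback of the weight of Section \ref{ellipse}. By \eqref{ell}, $\sigma_2(\rho)=\frac{4p}{1+p}<1$, which is also impossible.

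The image is therefore not planar, and $\phi_0,\phi_1,\phi_2$ are linearly independent. We have shown that
\begin{equation}\label{active}
\sigma_1(\rho)=p\ \text{ and }\ \sigma_2(\rho)=\sigma_3(\rho)=1\quad\text{for every maximizer }\rho .
\end{equation}
Choose one maximizer $\rho_p$ and set $D_p=\Phi(\overline\D)$. By Section \ref{minimal}, $\Phi^*g_p$ is conformal to the flat metric and has boundary length element $\rho_p\,d\theta$. This proves (i).

\subsubsection{Monotonicity}

Let $0<p<q\leq1$. A $q$-admissible weight is $p$-admissible. If $\rho$ is $p$-admissible, then $\frac pq\rho$ is $q$-admissible. Hence
\begin{equation}\label{mono}
\frac pq\,L(p)\leq L(q)\leq L(p).
\end{equation}
Suppose that $q<\frac13$. By \eqref{active}, $\rho_q$ is not a maximizer for $L(p)$, since its first eigenvalue is $q$. Likewise, $\frac pq\rho_p$ is not a maximizer for $L(q)$, since its second eigenvalue is $\frac qp$. So both inequalities in \eqref{mono} are strict. The disks have different Euclidean areas and different weighted boundary lengths, so they are not isometric for either metric. This proves (ii).

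\subsubsection{Convergence to the double disk}

Theorem \ref{test} and \eqref{HPS} give $L(p)\to4\pi$ as $p\to0$.

Let $h=\max_{\overline\D}|\phi_0|$, and let $u=|\phi_0|-a$, where $a$ is the mean of $|\phi_0|$ with respect to $\rho_p$. The first eigenvalue is simple, so $\phi_0$ is pure. By Claim \ref{nodal}(b), it is odd in one variable. Thus $u$ is orthogonal to $1$ and to $\phi_0$. On $\Sp$, the range of $u$ is an interval of length $h$, and $|\partial_\theta u|\leq\rho_p$ by \eqref{speed}. Since $\sigma_2=1$,
$$ \frac{h^3}{12}\leq\int_{\Sp}u^2|\partial_\theta u|\leq\int_{\Sp}u^2\rho_p\leq\int_\D|\nabla\phi_0|^2=p\int_{\Sp}\phi_0^2\rho_p\leq4\pi ph^2 . $$
So $h\leq48\pi p$ and $\int_{D_p}|\nabla x_0|^2\to0$. Here $|\nabla x_0|$ is the sine of the angle between the tangent plane and the plane $\{x_0=0\}$. Consequently, any subsequential varifold limit of $D_p$ is the product of a measure $\mu$ on $\{0\}\times\overline\D$, of mass $2\pi$, with the Dirac mass at that plane.

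Let $f\in C^\infty(\overline\D)$ have zero average. Solve $\Delta\psi=f$ with $\partial_r\psi=0$ on $\Sp$, and set $Y=(0,\nabla\psi(x_1,x_2))$ and $\eta=(\phi_1,\phi_2)$. As $D_p$ is minimal,
$$ \int_{D_p}\operatorname{div}_{D_p}Y=\int_{\Sp}\langle\nabla\psi(\eta),\eta\rangle\rho_p . $$
The right side tends to $0$, because $|\eta|^2=1-p\phi_0^2\to1$ uniformly on $\Sp$. Hence $\int f\,d\mu=0$ for all such $f$. So $\mu$ is a multiple of the Lebesgue measure, and its mass shows that the factor is $2$. This proves (iii).

\subsubsection{Minimizers of $F_{s,t}$}

Scale a symmetric weight $\rho$ so that $\sigma_2(\rho)=1$, and let $p=\sigma_1(\rho)\in(0,1]$. Then
$$ F_{s,t}(\rho)=\frac{(p^{-s}+t)^{\frac1s}}{m(\rho)}\geq\frac{t^{\frac1s}}{G_t(p)},\qquad\text{where } G_t(p)=L(p)\Big(1+\frac{p^{-s}}t\Big)^{-\frac1s}. $$
Equality holds for $\rho_p$ when $p<\frac13$. So we look for a maximum point of $G_t$ on $(0,1]$.

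The function $G_t$ is continuous by \eqref{mono}. If $s>0$, it tends to $0$ as $p\to0$. If $s<0$, it tends to $4\pi$, and it exceeds $4\pi$ for small $p$, because $4\pi-L(p)=o(p^{|s|})$ by Theorem \ref{test}. In both cases, $G_t$ has a maximum point $p_{s,t}$.

As $t\to\infty$, $G_t\to L$ locally uniformly on $(0,1]$. For $\delta<\frac13$, we have $L\leq L(\delta)<L(\delta/2)$ on $[\delta,1]$. Hence $p_{s,t}\to0$. Choose $t_\star(s)$ so that $p_{s,t}<\frac13$ for $t>t_\star(s)$. Then $\rho_{p_{s,t}}$ minimizes $F_{s,t}$.

The quantity $\partial_p\ln(G_t/L)=p^{-s-1}/(p^{-s}+t)$ is strictly decreasing in $t$. For $t_1<t_2$, the ratio $G_{t_2}/G_{t_1}$ is thus strictly decreasing in $p$, which gives $p_{s,t_2}\leq p_{s,t_1}$. To exclude equality, we show that a given $\rho_p$ minimizes $F_{s,t}$ for at most one $t$.

Let $W\subset L^2(\Sp,d\theta)$ be the span of $\phi_1^2,\phi_1\phi_2,\phi_2^2$. If $1\in W$, then $1=\pm u_1^2\pm u_2^2$ for some $u_1,u_2\in\operatorname{span}(\phi_1,\phi_2)$. Each $u_i$ vanishes somewhere on $\Sp$, so both signs are positive. Then $(u_1,u_2)$ solves \eqref{sys} with $A=I$. By Theorem \ref{LiYau} it is a diffeomorphism onto the unit disk, and $L(p)=2\pi$, against \eqref{lower}. So the orthogonal projection $\tau$ of $1$ on $W^\perp$ is not zero. It is smooth and symmetric, and $p\int_{\Sp}\phi_0^2\tau=\int_{\Sp}\tau>0$. By Claim \ref{var}, the functions $\sigma_1$ and $\sigma_2$ are differentiable along $\rho_p+\eps\tau$ at $\eps=0$, with derivatives $\dot\sigma_1<0$ and $\dot\sigma_2=0$. The derivative of $\ln F_{s,t}$ is then
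$$ -\frac1{L(p)}\int_{\Sp}\tau-\frac{p^{-s-1}\dot\sigma_1}{p^{-s}+t}, $$
which vanishes for at most one $t$. This proves (iv). \qed

\section{An explicit spectral gap}

We prove Theorem \ref{test}. The proof uses only Claim \ref{nodal}.

\subsection{The weight}

Choose $a\in(0,1)$ with $\eps=\frac{1-a^2}{1+a^2}$, and set
$$ B_\pm(z)=\frac{z\mp a}{1\mp az},\qquad P_\pm(z)=\frac{1-a^2}{|1\mp az|^2}. $$
On $\Sp$ we have
$$ \partial_rB_\pm=P_\pm B_\pm,\qquad\operatorname{Im}B_\pm=z_2P_\pm,\qquad\frac1{P_+}+\frac1{P_-}=\frac2\eps . $$
Define
$$ \rho=\frac{P_+^2+P_-^2}{P_++P_-}=P_++P_--\eps . $$
This weight is smooth, positive and symmetric. Its mass is $4\pi-2\pi\eps$, and $\rho\leq\frac{1+a}{1-a}\leq\frac2\eps$. It is chosen so that $v=\operatorname{Im}(B_++B_-)$ is an eigenfunction with eigenvalue $1$. Note that $v$ is odd in $z_2$ and positive for $z_2>0$.

\subsection{The second eigenvalue}

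Let $u$ be a pure first or second eigenfunction with eigenvalue less than $1$. It is orthogonal to $v$, so it is even in $z_2$ by Claim \ref{nodal}(a).

Suppose that $u$ is also even in $z_1$. Then $u=f\circ B$ with $f$ harmonic and $B=B_+B_-=\frac{z^2-a^2}{1-a^2z^2}$. The map $B$ has degree $2$, and $|B'|=P_++P_-\geq\rho$ on $\Sp$. Since $u$ has zero mean with respect to $\rho$,
$$ \int_{\Sp}u^2\rho\leq\int_{\Sp}(u-f(0))^2|B'|=2\int_{\Sp}(f-f(0))^2\leq2\int_\D|\nabla f|^2=\int_\D|\nabla u|^2 . $$
This contradicts the assumption on the eigenvalue. So $u$ is odd in $z_1$. By Claim \ref{nodal}(a), there cannot be two orthogonal functions of this kind. Hence $\sigma_2(\rho)\geq1$.

\subsection{The first eigenvalue}

Let $u$ be a first eigenfunction with $\int_\D|\nabla u|^2=2\pi\sum_k|k||\hat u_k|^2=1$, where $\hat u_k$ are its Fourier coefficients on $\Sp$. Write $u-\hat u_0=u_1+u_2$, where $u_1$ contains the frequencies $0<|k|\leq1/\eps$. The Cauchy--Schwarz inequality gives $\|u_1\|_\infty^2\leq C|\ln\eps|$, and Parseval's identity gives $\|u_2\|_{L^2(\Sp)}^2\leq\eps$. Therefore
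$$ \frac1{\sigma_1(\rho)}=\int_{\Sp}u^2\rho\leq\int_{\Sp}(u-\hat u_0)^2\rho\leq8\pi\|u_1\|_\infty^2+\frac4\eps\|u_2\|_{L^2(\Sp)}^2\leq\frac{|\ln\eps|}c $$
for an absolute constant $c>0$. For small $p$, the choice $\eps=e^{-c/p}$ makes $\rho$ a $p$-admissible weight. This completes the proof of Theorem \ref{test}. \qed

\end{document}
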